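\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tO}{\widetilde{\mathrm{O}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{{\textstyle\bigwedge^{2}}}

\begin{document}

\title{Splitting Criteria for Integral Parabolic Subgroups of Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A rational parabolic subgroup is the semi-direct product of its unipotent radical and a Levi subgroup. Its intersection with an arithmetic group is still an extension of a subgroup of the Levi quotient by a nilpotent group, but this extension may fail to split. We determine exactly when it splits for the maximal parabolic subgroups of the discriminant kernel $\Gamma_{L}$ of an arbitrary even lattice $L$. For all parabolic subgroups, maximal or not, we determine when it is split by a Levi subgroup.

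Let $I\subseteq L$ be a primitive isotropic sublattice of rank $r$, and put $U=I_{\Q}$, $N=U^{\perp}\cap L$, and $\Lambda=N/I$. Then $H=(U\cap L^{*})/I$ is an isotropic subgroup of $\Delta_{L}=L^{*}/L$, with $H^{\perp}/H=\Delta_{\Lambda}$. Let $G\subseteq\mathrm{SL}(I)$ be the subgroup acting trivially on $H$, and let $\Gamma_{L,I}$ be the part of $\Gamma_{L}$ lying in the identity component of the stabilizer of $U_{\R}$. Zemel \cite{Z} established the exact sequences
\begin{equation}
1\to\Gamma_{L}\cap\mathcal{W}_{U}\to\Gamma_{L,I}\to G\times\Gamma_{\Lambda}\to1 \label{full}
\end{equation}
and
\begin{equation}
1\to\Hom(\Lambda^{*},I)\to\overline{\Gamma}_{L,I}\to G\times\Gamma_{\Lambda}\to1, \label{bar}
\end{equation}
where $\mathcal{W}_{U}$ is the unipotent radical and $\overline{\Gamma}_{L,I}=\Gamma_{L,I}/\Alt I$. He proved that both split when $r=1$. For $r\geq2$ he showed that \eqref{bar} splits once $G$ is replaced by a congruence subgroup depending on a choice of coordinates, and described the rest of $\overline{\Gamma}_{L,I}$ by a cocycle on $G$. This cocycle obstructs the splitting in the given coordinates, but does not decide whether the extensions split.

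The other treatments known to us either restrict the lattice or shrink the group. If $r=2$ and $H=0$ then $L$ splits off two hyperbolic planes, and one obtains the classical integral Jacobi group, a semi-direct product (see Section 3.2 of \cite{GHS}). Bruinier and Zemel \cite{BZ} use a simplifying hypothesis on the cusps, and Ma \cite{Ma} passes to a subgroup of the integral Jacobi group in order to reach classical Jacobi forms. Bases adapted to an isotropic plane, and the use of the group $H$ in studying them, go back to Brieskorn \cite{Br} and Scattone \cite{Sc}; compare also the splitting cusps of \cite{DSW}. The blocks defined below come from bases of this familiar kind.

\smallskip

We now state the results, assuming $r\geq2$. For $K\subseteq\Gamma_{\Lambda}$ we write $[K,\Lambda^{*}]=\sum_{\gamma\in K}(\gamma-1)\Lambda^{*}\subseteq\Lambda$.
\begin{thmnn}
The sequence \eqref{bar} always splits over the whole of $G$. It splits over $G\times\Gamma_{\Lambda}$ if and only if the projection $\Lambda^{*}/[\Gamma_{\Lambda},\Lambda^{*}]\to\Delta_{\Lambda}=H^{\perp}/H$ lifts to a homomorphism into $H^{\perp}$.
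\end{thmnn}
A \emph{block} is a sublattice $B=I\oplus F$ with $L=N\oplus F$, and $\Lambda_{B}\subseteq\Lambda$ denotes the image of $L\cap B^{\perp}$. A block is \emph{hyperbolic} if $F$ can be taken isotropic. We call it \emph{admissible} under the following condition:
\begin{equation}
\begin{cases}
B\text{ is hyperbolic} & \text{if }r\geq3,\text{ or if }r=2\text{ and }|H|\leq3,\\
(B,B)\subseteq2\Z & \text{if }r=2\text{ and }H\cong(\Z/2\Z)^{2},\\
\text{no condition} & \text{otherwise.}
\end{cases} \label{adm}
\end{equation}
\begin{thmnn}
The sequence \eqref{full} splits if and only if there is an admissible block $B$ with $\Gamma_{\Lambda_{B}}=\Gamma_{\Lambda}$. The one exception is when $r=2$ and $\Lambda$ is anisotropic of signature $(1,1)$. There the same statement holds with this equality replaced by the inclusion $[\Gamma_{\Lambda},\Lambda^{*}]\subseteq\Lambda_{B}$.
\end{thmnn}
These are Theorems \ref{barsplit} and \ref{main}. If $\Lambda$ is indefinite of rank at least 4, or a root lattice of rank at least 2, both criteria depend only on $r$ and the pair $H\subseteq\Delta_{L}$ (Corollary \ref{disc}). In this case \eqref{bar} splits exactly when $H$ is a direct summand of $H^{\perp}$, and for $r\geq3$ the sequence \eqref{full} splits exactly when $H^{\perp}$ has an isotropic complement in $\Delta_{L}$.

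A general parabolic subgroup is the stabilizer of an isotropic flag. A block is then replaced by a \emph{frame} $\cB$, a family of mutually orthogonal blocks with one for each step of rank at least 2. It again defines a lattice $\Lambda_{\cB}\subseteq\Lambda$.
\begin{thmnn}
For every isotropic flag, the integral parabolic subgroup is the semi-direct product of its intersections with the unipotent radical and with some rational Levi subgroup if and only if there is a hyperbolic frame $\cB$ with $\Gamma_{\Lambda_{\cB}}=\Gamma_{\Lambda}$.
\end{thmnn}
This is Theorem \ref{levi}. Theorem \ref{flagsplit} also decides the existence of a splitting that need not lie in a Levi subgroup. It leaves out the flags in which a step of rank 2 precedes a step of rank 1, and those with a step of rank 2 and with $\Lambda$ anisotropic of signature $(1,1)$. For non-maximal flags of these two kinds we prove only a sufficient condition for such a splitting.

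\smallskip

In signature $(n,2)$, the toroidal boundary component over a 1-dimensional cusp is described in \cite{Z} as the quotient by $\Gamma_{\Lambda}$ of an open Kuga--Sato variety twisted by the cocycle. Theorem \ref{boundary} shows that this twist is always trivial, and that the true obstruction is to making the action of $\Gamma_{\Lambda}$ linear. This obstruction already occurs for K3 surfaces of degree 8.

\smallskip

There are five sections. Section \ref{Kernels} fixes notation and evaluates $[\Gamma_{\Lambda},\Lambda^{*}]$, and Section \ref{Blocks} studies blocks. Section \ref{Maximal} treats the maximal parabolic subgroups, Section \ref{Flags} the general ones, and Section \ref{Toroidal} the boundary components.

\section{Discriminant Kernels \label{Kernels}}

This section recalls the result of \cite{Z} on which we build, and proves the properties of discriminant kernels that are used later.

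\medskip

Let $L$ be an even lattice spanning a non-degenerate rational quadratic space $V$, and write $q(x)=\frac{(x,x)}{2}$. We identify $V\otimes V$ with $\mathrm{End}(V)$ by $(a\otimes b)x=(b,x)a$, and put $a\wedge b=a\otimes b-b\otimes a$. Then
\[\tO(L):=\{g\in\mathrm{O}(V)\,|\,(g-1)L^{*}\subseteq L\}=\{g\in\mathrm{O}(V)\,|\,g-1\in L\otimes L\}\]
is the group of automorphisms of $L$ that are trivial on $\Delta_{L}$, and $\Gamma_{L}$ is its intersection with the identity component $\mathrm{SO}^{+}(V_{\R})$. For a subgroup $S\subseteq\tO(L)$ we put $[S,L^{*}]=\sum_{g\in S}(g-1)L^{*}\subseteq L$.

With $I$, $U$, $N$, and $\Lambda$ as in the Introduction, set $W=U^{\perp}/U$, $J=U\cap L^{*}$, and $N^{\sharp}=U^{\perp}\cap L^{*}$. Duality gives (see Section 2 of \cite{Z})
\[L/N\cong\Hom(J,\Z),\quad L^{*}/N^{\sharp}\cong\Hom(I,\Z),\quad\Lambda^{*}=N^{\sharp}/J,\quad H^{\perp}=N^{\sharp}/N,\]
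and we have $H=J/I$ and $G=\{M\in\mathrm{SL}(I)\,|\,(M-1)J\subseteq I\}$. The group $\Gamma_{L,I}$ consists of the elements of $\tO(L)$ that preserve $U$, have positive determinant there, and induce elements of $\mathrm{SO}^{+}(W_{\R})$.

An isometry preserving $U$ is trivial on $V/U$, or equivalently on $U^{\perp}$, exactly when it equals $1+\eta$ with $\eta\in\Alt U$. It then lies in $\Gamma_{L}$ if and only if $\eta\in\Alt I$. Hence $\overline{\Gamma}_{L,I}$ is the image of $\Gamma_{L,I}$ in $\mathrm{GL}(V/U)$. Conjugation by the stabilizer of $U$ acts on $\eta$ through the natural action on $\Alt U$.

\begin{thm}[{\cite[Theorem 3.4]{Z}}]
The image of $\Gamma_{L,I}$ in $\mathrm{GL}(U)\times\mathrm{O}(W)$ is $G\times\Gamma_{\Lambda}$, and the sequences \eqref{full} and \eqref{bar} are exact. \label{zemel}
\end{thm}

A \emph{section} of such a sequence always means a homomorphic one.

\begin{lem}
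\begin{enumerate}[$(i)$]
\item If $V=V_{1}\perp V_{2}$ and $g\in\mathrm{O}(V_{1})$, then $g\oplus1\in\tO(L)$ if and only if $g\in\tO(L\cap V_{1})$. Extension by the identity embeds $\tO(L')$ in $\tO(L)$ for every non-degenerate sublattice $L'\subseteq L$.
\item If $S\subseteq\tO(L)$ preserves $U$, then its image $\overline{S}$ in $\mathrm{O}(W)$ lies in $\tO(\Lambda)$, and $[\overline{S},\Lambda^{*}]$ is contained in the image of $[S,L^{*}]\cap N$.
\end{enumerate} \label{basic}
\end{lem}

\begin{proof}
As $L_{1}=L\cap V_{1}$ is a direct summand of $L$, we have $(L\otimes L)\cap(V_{1}\otimes V_{1})=L_{1}\otimes L_{1}$. Together with $L'\otimes L'\subseteq L\otimes L$ this gives $(i)$. For $(ii)$, note that $(g-1)N^{\sharp}\subseteq N$ for $g\in S$, and that $N^{\sharp}$ maps onto $\Lambda^{*}$.
\end{proof}

\begin{lem}
Let $K\subseteq\Gamma_{\Lambda}$ be a subgroup, and let $\Lambda'\subseteq\Lambda$ be a sublattice of finite index containing $[K,\Lambda^{*}]$. For $\gamma\in K$ the formula $(w,w')\mapsto\big((\gamma-1)w,w'\big)+\Z$ defines an alternating form on $(\Lambda')^{*}/\Lambda^{*}$. If $\Lambda/\Lambda'$ is cyclic then $K\subseteq\Gamma_{\Lambda'}$. \label{altform}
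\end{lem}

\begin{proof}
The value is integral if $w\in\Lambda^{*}$. It is also integral if $w'\in\Lambda^{*}$, since it equals $\big(w,(\gamma^{-1}-1)w'\big)$. Thus the form is well-defined and $(\gamma-1)(\Lambda')^{*}\subseteq\Lambda$. Consequently $\big((\gamma-1)w,w\big)=-q\big((\gamma-1)w\big)\in\Z$. An alternating form on a cyclic group vanishes, and this vanishing means that $(\gamma-1)(\Lambda')^{*}\subseteq\Lambda'$.
\end{proof}

The next proof uses strong approximation: if $W$ is indefinite of dimension at least 3, then $\mathrm{Spin}(W)$ is dense in its group of finite adelic points (see Theorem 7.12 of \cite{PR}).

\begin{prop}
We have $[\Gamma_{\Lambda},\Lambda^{*}]=\Lambda$ if $\Lambda$ is a definite root lattice of rank at least 2, or is indefinite of rank at least 4. If $\Lambda$ is indefinite of rank 3 then $\Lambda/[\Gamma_{\Lambda},\Lambda^{*}]$ is cyclic. \label{coinv}
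\end{prop}

\begin{proof}
For distinct simple roots $a$ and $b$, the product $\gamma=s_{a}s_{b}$ of the two reflections lies in $\Gamma_{\Lambda}$. If $\mu\in\Lambda^{*}$ has $(\mu,a)=1$ and $(\mu,b)=0$ then $(\gamma-1)\mu=\pm a$. This settles root lattices.

Now let $\Lambda$ be indefinite of rank $n\geq3$, fix a prime $p$, and put $X=\Lambda\otimes\Z_{p}$. A \emph{plane} is a direct summand $P=\langle a,b\rangle$ of $X$ of rank 2. Put $D=(a,b)^{2}-4q(a)q(b)$, and call $P$ \emph{good} if $D+4$ is a square in $\Z_{p}$ for some basis. In this case there is $\alpha\in\Z_{p}$ with $\alpha^{2}+\alpha(a,b)+q(a)q(b)=1$. In the Clifford algebra, where $x\cdot x=q(x)$, the element $g=\alpha+ab$ then has inverse $\alpha+ba$, and
\[gxg^{-1}-x=\big((b,x)a-(a,x)b\big)g^{-1}.\]
Right multiplication by $ab$ or by $ba$ maps $P$ into itself, so that $Pg^{-1}=P$. Thus $g$ lies in the spin group, and the isometry $\hat{g}$ that it induces satisfies $(\hat{g}-1)X^{*}=P$. By strong approximation $\hat{g}$ is a $p$-adic limit of elements of $\Gamma_{\Lambda}$, whence $P\subseteq[\Gamma_{\Lambda},\Lambda^{*}]+pX$. It is therefore enough to show that good planes span $X/pX$ when $(n,p)\neq(3,2)$, and that a good plane exists when $(n,p)=(3,2)$.

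For odd $p$, every plane that is degenerate modulo $p$ is good. Hence for each non-zero isotropic $b\in X/pX$, the span of the good planes contains $b^{\perp}$. Either $b$ can be taken in the radical, or there are two such vectors for which the hyperplanes $b^{\perp}$ differ. This finishes the odd case.

Let $p=2$. A plane is good if $D\equiv5\pmod{8}$. It is also good if $D=-4\delta$ with $\delta\equiv0\pmod{8}$ or $\delta\equiv1\pmod{4}$; in the last case rescale $a$ so that $\delta$ is $1$ or $-3$.

Suppose first that some plane has $(a,b)$ odd. Any such plane gives a decomposition $X=\langle a,b\rangle\perp R$, and has $D\equiv1$ or $5\pmod{8}$. If one of them has $D\equiv1$, we can take $a$ and $b$ isotropic. The planes $\langle a,c\rangle$ and $\langle b,c\rangle$ with $c\in R$ primitive then have $D=0$ and span $X$. Otherwise the planes $\langle a+c,b\rangle$ with $c\in R$ are all good, and they span $X$.

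We may thus write $(x,y)=2\beta(x,y)$ with $\beta$ integral. Then $q$ is additive modulo 2, and $\delta$ is the determinant of $\beta$ on the plane. If $Q=\langle v,v'\rangle$ is a plane and $Q\perp\Z_{2}c$ is a direct summand of $X$, then
\begin{equation}
P(v,z):=\langle v,c+zv'\rangle\quad\text{has}\quad\delta=q(v)q(c)+z^{2}\delta(Q). \label{Pvz}
\end{equation}
Modulo 2 this plane meets $Q$ in the line through $v$.

Assume that some plane $Q$ has odd $\delta(Q)$, so that $X=Q\perp R$. It suffices to find, for each primitive $c\in R$, two good planes in $Q\perp\Z_{2}c$ that differ modulo 2. By Equation \eqref{Pvz}, one of $P(v,0)$ and $P(v,2)$ is good if $4\mid q(v)q(c)$. Moreover $P(v,1)$ is good if $q(v)q(c)\equiv2$ and $\delta(Q)\equiv3$ modulo 4. There are three cases.
\begin{itemize}
\item If $q$ is even on $Q$, then $\delta(Q)\equiv3\pmod{4}$, and every primitive $v$ gives a good plane.
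\item If $q(c)$ is even, then either $\delta(Q)\equiv3\pmod{4}$ and again every primitive $v$ works, or $Q$ is good and a primitive $v$ with even $q(v)$ gives a second plane.
\item Otherwise $Q\perp\Z_{2}c$ has an orthogonal basis $c_{1},c_{2},c_{3}$ with odd $q(c_{i})$. Let $\{i,k,l\}=\{1,2,3\}$. If $q(c_{i})\equiv q(c_{k})\pmod{4}$ then $\langle c_{i},c_{k}\rangle$ is good. If not, then $4\mid q(c_{i}+c_{k})$, and some good plane reduces to $\langle c_{i}+c_{k},c_{l}\rangle$. The three choices of $l$ give different planes.
\end{itemize}

Finally, assume that $\beta$ has rank at most 1 modulo 2. Then $X=R$, or $X=R\perp\Z_{2}c$ with $q(c)$ odd, where $\beta=2\beta'$ on $R$ with $\beta'$ integral. A plane in $R$ is good if $\beta'$ is degenerate on it modulo 2. When $R$ has rank at least 3, every non-zero $x\in R/2R$ lies in such a plane $\langle x,y\rangle$. Indeed, if $\beta'(x,x)=0$ take any $y\perp x$ independent of $x$, and otherwise take a non-zero $y\perp x$ with $\beta'(y,y)=0$. So only the case $X=R\perp\Z_{2}c$ remains. For a plane $Q\subseteq R$, Equation \eqref{Pvz} becomes
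\[\delta=2q(c)\beta'(v,v)+4z^{2}\det(\beta'|_{Q}).\]
If this determinant is odd, choose a primitive $v$ with $\beta'(v,v)$ even, and then $z\in\{0,1\}$ with $8\mid\delta$. If it is even, $Q$ itself is good. This settles $n=3$. For $n\geq4$ we need a good plane of the form $P(v,z)$, and we choose $Q$ with $\beta'(v,v)$ even for all $v\in Q$. The case of odd determinant has just been treated. If the determinant is even, then $\frac{1}{2}\beta'(v,v)$ is additive modulo 2 on $Q$. It is thus even for some primitive $v$, and $P(v,0)$ is good.
\end{proof}

\section{Blocks \label{Blocks}}

Here we determine how each of the two factors $G$ and $\Gamma_{\Lambda}$ can be lifted along a block. In this section and the next, $r\geq2$.

\medskip

Fix a basis $e_{1},\ldots,e_{r}$ of $I$ and positive integers $d_{1}\mid\cdots\mid d_{r}$ such that the vectors $e_{i}/d_{i}$ form a basis of $J$. The complements $F$ of $N$ in $L$ are precisely the lattices spanned by vectors $f_{1},\ldots,f_{r}\in L$ with $(e_{i},f_{k})=d_{i}\delta_{ik}$. We also fix $x_{1},\ldots,x_{r}\in L^{*}$ with $(e_{i},x_{k})=\delta_{ik}$.

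A block $B=I\oplus F$ is primitive in $L$ and non-degenerate of rank $2r$, with $[B^{*}:B]=|H|^{2}$ and $U\cap B^{*}=J$. By Theorem \ref{zemel} and Lemma \ref{basic}, the group $\Gamma_{B,I}$ is a subgroup of $\Gamma_{L,I}$ that maps onto $G\times\{1\}$. The space $B^{\perp}$ maps isometrically onto $W$, and when $B$ is given we identify the two. The $B_{\Q}$-component of a vector of $N^{\sharp}$ lies in $B^{*}\cap U^{\perp}=J$, so that
\begin{equation}
N^{\sharp}=J\oplus\Lambda^{*}\qquad\text{and}\qquad\Lambda_{B}=L\cap B^{\perp}=\ker\big(\Lambda^{*}\to N^{\sharp}/N=H^{\perp}\big). \label{Nsharp}
\end{equation}
Furthermore,
\begin{equation}
B\text{ is hyperbolic}\iff d_{i}\mid q(f_{i})\text{ for all }i\text{ and }d_{i}\mid(f_{i},f_{k})\text{ for }i<k. \label{hyp}
\end{equation}
Indeed, these congruences are unchanged when the $f_{i}$ are modified by elements of $I$. When they hold, the vectors $f_{k}-\frac{q(f_{k})}{d_{k}}e_{k}-\sum_{i<k}\frac{(f_{i},f_{k})}{d_{i}}e_{i}$ span an isotropic lattice. Hyperbolic blocks are admissible in each of the cases of \eqref{adm}.

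Since $\Lambda_{B}$ is the image of $\{x\in N\,|\,(x,f_{i})\in d_{i}\Z\text{ for all }i\}$, this lattice, as well as hyperbolicity and admissibility, depends only on the classes of the $f_{i}$ modulo $I+d_{i}N$. Thus at most $|H|^{\mathrm{rk}\,\Lambda}$ blocks have to be tested in the main theorem.

For $u\in I$ and $f\in L$ with $(u,f)=0$, the transvection $T_{u,f}:x\mapsto x+(f,x)u$ of $U$ lies in $G$. Any isometry extending it acts on $V/U^{\perp}$ by $x\mapsto x-(u,x)f$.

\begin{lem}
If a subgroup $S\subseteq\Gamma_{L,I}$ maps onto $G$, then $\sum_{g\in S}(g-1)J=I$, and $[S,L^{*}]$ contains a block. \label{span}
\end{lem}

\begin{proof}
Let $i\neq k$, and let $g\in S$ extend $T_{e_{i},f_{k}}$. Then $(g-1)(e_{k}/d_{k})=e_{i}$ and $(g-1)x_{i}\in-f_{k}+N$.
\end{proof}

Given an isotropic complement $U'$ of $U^{\perp}$ in $V$ and $M\in G$, let $s_{U'}(M)$ be the isometry that extends $M$, preserves $U'$, and is trivial on $(U\oplus U')^{\perp}$.

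\begin{lem}
If $B=I\oplus F$ is a block with $F$ isotropic, then $s_{F_{\Q}}(G)\subseteq\Gamma_{B,I}$. Conversely, if $s_{U'}(G)\subseteq\tO(L)$ then $L\cap(U\oplus U')$ is a hyperbolic block. \label{levilift}
\end{lem}

\begin{proof}
In the first case $B^{*}=J\oplus F'$ with $F'=\bigoplus_{i}\Z f_{i}/d_{i}$. The inclusion $(M^{-1}-1)J\subseteq I$ dualizes to $(s_{F_{\Q}}(M)-1)F'\subseteq F$, which gives the assertion.

In the second case $B=L\cap(U\oplus U')$ has rank $2r$ and contains $[s_{U'}(G),L^{*}]$, so it is a block by Lemma \ref{span}. Take a primitive $u\in I$ and $f\in B$ with $(u,f)=0$, and let $f'$ be the $U'$-component of $f$. Then $s_{U'}(T_{u,f})=1+u\wedge f'$. Applying $u\wedge f'$ to a vector $x\in L^{*}$ with $(u,x)=1$ shows that the isotropic vector $f'-(f',x)u$ lies in $L$. Hence $f+I$ contains an isotropic vector.

The pairs $(u,f)=(e_{k},f_{i})$ with $k\neq i$ allow us to assume that $q(f_{i})=0$ for all $i$. For $i<k$, the pair $u=\frac{d_{k}}{d_{i}}e_{i}+e_{k}$ and $f=f_{k}-f_{i}$ then gives $v\in I$ with $(f_{i},f_{k})=(f_{k}-f_{i},v)\in d_{i}\Z$. Now apply \eqref{hyp}.
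\end{proof}

For $r\geq3$ we use the following rigidity theorem (see Section 16 of \cite{BMS} or Chapter IX of \cite{Mar}). A subgroup of finite index in $\mathrm{SL}_{r}(\Z)$ has vanishing $H^{1}$ with coefficients in every finite-dimensional representation over $\Q$. Hence all these representations are completely reducible.

\begin{prop}
\begin{enumerate}[$(i)$]
\item If $B$ is admissible then $\Gamma_{B,I}\to G$ has a section.
\item If $s$ is a section of \eqref{full} over $G\times\{1\}$, then $[s(G),L^{*}]$ contains an admissible block $B$. For $r\geq3$ we have in addition $s(G)\subseteq\Gamma_{B,I}$.
\end{enumerate} \label{Gsplit}
\end{prop}

\begin{proof}
$(i)$ Hyperbolic blocks are covered by Lemma \ref{levilift}, so let $r=2$ and $|H|\geq4$. If $1\neq M\in G$ has finite order, then $|H|$ divides $[J:(M-1)J]=2-\mathrm{tr}M\leq4$. This forces $M=-1$ and $H\cong(\Z/2\Z)^{2}$. For every other $H$, the group $G\subseteq\mathrm{SL}_{2}(\Z)$ is thus torsion-free, hence free, and a section exists. If $H\cong(\Z/2\Z)^{2}$ then $G=\Gamma(2)$ is the product of $\{\pm1\}$ and a free group. The condition $(B,B)\subseteq2\Z$ gives $B^{*}=\frac{1}{2}B$ by comparing indices. So $-\mathrm{Id}_{B}$ is a central involution of $\Gamma_{B,I}$ lifting $-1$, and a section again exists.

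$(ii)$ Let $r\geq3$. Complete reducibility gives $s(G)$-stable decompositions $U^{\perp}=U\oplus W'$ and $V=U^{\perp}\oplus U'$, with trivial action on $W'$ and with $U'\cong U^{*}$. As $G$ is Zariski dense in $\mathrm{SL}(U)$, there is no non-zero invariant linear or bilinear form on $U'$. Hence $U'$ is isotropic and orthogonal to $W'$, which means that $s=s_{U'}$. Lemmas \ref{span}, \ref{levilift}, and \ref{basic} now give both assertions.

Let $r=2$, and put $n=|H|$. By Lemma \ref{span} we may assume that $n\leq3$ or $H\cong(\Z/2\Z)^{2}$. Then $G$ contains an element $M$ of finite order with $\det(M-1)=n$, namely $\big(\begin{smallmatrix}1&-n\\1&1-n\end{smallmatrix}\big)$ for $n\leq3$ and $-1$ for $n=4$. The isometry $\sigma=s(M)$ has finite order and is trivial on $W$. Therefore $V_{1}=(\sigma-1)V$ has dimension 4, the action of $\sigma$ on $V_{1}^{\perp}$ is trivial, and $\sigma+\sigma^{-1}=2-n$ on $V_{1}$. On both $J$ and $L^{*}/N^{\sharp}$ the map $\sigma-1$ has determinant $n$. It thus maps them \emph{onto} their subgroups $I$ and $L/N$ of index $n$. So $(\sigma-1)L^{*}$ contains a block $B$. Then $B=L\cap V_{1}$, and $\sigma\in\tO(B)$ by Lemma \ref{basic}.

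If $n=4$ then $\sigma=-1$ on $V_{1}$. Hence $2B^{*}\subseteq B$, with equality by comparing indices, and $(B,B)\subseteq2\Z$. If $n\leq3$ then $(d_{1},d_{2})=(1,n)$, and $nq(x)=q\big((\sigma-1)x\big)\in\Z$ for all $x\in B^{*}$. The vector
\[x=\tfrac{1}{n}f_{2}-\tfrac{(f_{1},f_{2})}{n}e_{1}-\tfrac{2q(f_{2})}{n^{2}}e_{2}\]
pairs to 1 with $e_{2}$ and to 0 with $e_{1}$, $f_{1}$, and $f_{2}$. So it lies in $B^{*}$ and has $q(x)=-q(f_{2})/n^{2}$. It follows that $n\mid q(f_{2})$, and $B$ is hyperbolic by \eqref{hyp}.
\end{proof}

We turn to the second factor. For $\gamma\in\mathrm{O}(W)$, let $\gamma_{B}$ act as $\gamma$ on $B^{\perp}$ and trivially on $B$. The isometries that lie over $(1,\gamma)$ and preserve $B_{\Q}$ are the maps $\gamma_{B}+\eta$ with $\eta\in\Alt U$, and composing two of them adds the parameters $\eta$.

\begin{lem}
Let $K\subseteq\Gamma_{\Lambda}$ be a subgroup. Every $\gamma\in K$ has a lift $\gamma_{B}+\eta\in\Gamma_{L,I}$ if and only if $[K,\Lambda^{*}]\subseteq\Lambda_{B}$. In this case $\gamma\mapsto\eta$ defines a homomorphism
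\[\chi_{B}:K\to\Alt U\big/\Alt I,\]
whose kernel is $K\cap\Gamma_{\Lambda_{B}}$. \label{chi}
\end{lem}

\begin{proof}
By Equation \eqref{Nsharp} we have $\Lambda^{*}\subseteq L^{*}$, and $\gamma_{B}+\eta$ acts there as $\gamma$. So the condition is necessary. Assume that it holds. We need $\eta$ such that
\[\big((\gamma_{B}-1)x,y\big)+(\eta x,y)\in\Z\quad\text{for all }x,y\in L^{*}=N^{\sharp}\oplus\textstyle\bigoplus_{i}\Z x_{i}.\]
The orthogonal projection onto $B^{\perp}$ takes $L^{*}$ into $\Lambda_{B}^{*}$ and $N^{\sharp}$ into $\Lambda^{*}$. By Lemma \ref{altform}, the first term is modulo $\Z$ an alternating form on $L^{*}/N^{\sharp}$. The second term runs over all the alternating $\Q$-valued forms on this free group. Hence $\eta$ exists, and the possible choices form a coset of $\Alt I$. The kernel is given by Lemma \ref{basic}.
\end{proof}

\section{Maximal Parabolic Subgroups \label{Maximal}}

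This section combines the two factors and proves the main result, Theorem \ref{main}. The link between them is that a lift of $G$ produces a block which every commuting lift of $\Gamma_{\Lambda}$ has to respect.

\begin{lem}
Let $S\subseteq\Gamma_{L,I}$ be a subgroup lying over $G\times\{1\}$, and let $B\subseteq[S,L^{*}]$ be a block. If $t\in\Gamma_{L,I}$ lies over $(1,\gamma)$ and commutes with $S$ on $V/U$, then $t$ preserves $B_{\Q}$. \label{commute}
\end{lem}

\begin{proof}
The element $t$ is trivial on $V/U^{\perp}$, and each $g\in S$ is trivial on $U^{\perp}/U$. Hence $(g-1)(t-1)$ vanishes on $V/U$, and then so does $(t-1)(g-1)$. This gives $(t-1)B\subseteq U\subseteq B_{\Q}$.
\end{proof}

\begin{thm}
For a subgroup $K\subseteq\Gamma_{\Lambda}$ the following are equivalent:
\begin{enumerate}[$(i)$]
\item The sequence \eqref{bar} splits over $G\times K$.
\item There is a block $B$ with $[K,\Lambda^{*}]\subseteq\Lambda_{B}$.
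\item The projection $\Lambda^{*}/[K,\Lambda^{*}]\to H^{\perp}/H$ lifts to a homomorphism into $H^{\perp}$.
\end{enumerate}
In particular, \eqref{bar} always splits over $G\times\{1\}$. \label{barsplit}
\end{thm}

\begin{proof}
Given a section $s$ as in $(i)$, let $S\subseteq\Gamma_{L,I}$ be the pre-image of $s(G)$, and choose a block $B\subseteq[S,L^{*}]$ by Lemma \ref{span}. Lemma \ref{commute} applies to the lifts of the elements of $s(K)$, and Lemma \ref{chi} then yields $(ii)$.

Conversely, assume $(ii)$, and consider the elements of $\Gamma_{L,I}$ that lie over $G\times K$ and preserve $B_{\Q}$. This group contains $\Gamma_{B,I}$ and the lifts from Lemma \ref{chi}, so it maps onto $G\times K$. The kernel is $1+\Alt I$, and $(i)$ follows.

Equation \eqref{Nsharp} shows that $(ii)$ implies $(iii)$. Let now $\overline{\rho}:\Lambda^{*}\to H^{\perp}$ be a lift that vanishes on $[K,\Lambda^{*}]$. The reduction modulo $N$ of any section of $N^{\sharp}\to\Lambda^{*}$ differs from $\overline{\rho}$ by a map $\Lambda^{*}\to H$. This map lifts to $J$, since $\Lambda^{*}$ is free. So there is a section $\rho:\Lambda^{*}\to N^{\sharp}$ that reduces to $\overline{\rho}$. As $N^{\sharp}=J\oplus\rho(\Lambda^{*})$ is a direct summand of $L^{*}$, there are vectors $f_{k}\in L$, orthogonal to $\rho(\Lambda^{*})$, with $(e_{i}/d_{i},f_{k})=\delta_{ik}$. They define a block with $B^{\perp}=\rho(\Lambda^{*})_{\Q}$ and $\Lambda_{B}=\ker\overline{\rho}$, as $(ii)$ requires.
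\end{proof}

\begin{prop}
The sequence \eqref{full} splits over $G\times K$ if and only if there is an admissible block $B$ with $[K,\Lambda^{*}]\subseteq\Lambda_{B}$, for which $\chi_{B}$ is trivial if $r\geq3$ and lifts to a homomorphism $K\to\Alt U$ if $r=2$. Given a section $s$, one can choose $B\subseteq[s(G),L^{*}]$. \label{Ksplit}
\end{prop}

\begin{proof}
Given $B$, let $\eta:K\to\Alt U$ be a homomorphism lifting $\chi_{B}$, with $\eta=0$ when $r\geq3$. For $r=2$ the action of $G$ on $\Alt U$ is trivial. So in both cases $\gamma\mapsto\gamma_{B}+\eta(\gamma)$ is a section over $K$ whose image commutes with $\Gamma_{B,I}$. We multiply it by the section from Proposition \ref{Gsplit}$(i)$.

Given $s$, take $B$ as in Proposition \ref{Gsplit}$(ii)$. By Lemma \ref{commute} we have $s(\gamma)=\gamma_{B}+\eta(\gamma)$ for $\gamma\in K$. By Lemma \ref{chi} we get $[K,\Lambda^{*}]\subseteq\Lambda_{B}$, and $\eta$ is a homomorphism lifting $\chi_{B}$. If $r\geq3$ then $s(G)\subseteq\Gamma_{B,I}$ commutes with both $s(\gamma)$ and $\gamma_{B}$. Hence $\eta(\gamma)$ is $G$-invariant, and thus zero.
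\end{proof}

\begin{thm}
If $r=2$ and $\Lambda$ is anisotropic of signature $(1,1)$, then the sequence \eqref{full} splits if and only if some admissible block satisfies $[\Gamma_{\Lambda},\Lambda^{*}]\subseteq\Lambda_{B}$. In every other case with $r\geq2$, it splits if and only if some admissible block satisfies $\Gamma_{\Lambda_{B}}=\Gamma_{\Lambda}$. \label{main}
\end{thm}

\begin{proof}
We apply Proposition \ref{Ksplit} with $K=\Gamma_{\Lambda}$. By Lemmas \ref{basic} and \ref{chi}, the equality $\Gamma_{\Lambda_{B}}=\Gamma_{\Lambda}$ means that $[\Gamma_{\Lambda},\Lambda^{*}]\subseteq\Lambda_{B}$ and $\chi_{B}=0$. This settles $r\geq3$, so let $r=2$ and $[\Gamma_{\Lambda},\Lambda^{*}]\subseteq\Lambda_{B}$.

If $\Gamma_{\Lambda}$ is finite, then $\chi_{B}$ lifts to $\Alt U$ only when it vanishes. If $\Lambda$ is indefinite of rank at least 3, then $\Lambda/\Lambda_{B}$ is cyclic by Proposition \ref{coinv}, and $\chi_{B}=0$ by Lemma \ref{altform}. The remaining lattices are anisotropic of signature $(1,1)$. For them $\Gamma_{\Lambda}$ is a discrete subgroup of $\mathrm{SO}^{+}(1,1)\cong\R$, hence free, and $\chi_{B}$ always lifts.
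\end{proof}

Proposition \ref{coinv} provides many lattices for which the criteria can be read off from $\Delta_{L}$. A subgroup of $\Delta_{L}$ is isotropic if $q$ vanishes on it modulo $\Z$.

\begin{cor}
Assume that $[\Gamma_{\Lambda},\Lambda^{*}]=\Lambda$. Then \eqref{bar} splits if and only if $H$ is a direct summand of $H^{\perp}$. In the three cases of \eqref{adm}, the sequence \eqref{full} splits if and only if, respectively,
\begin{enumerate}[$(i)$]
\item $H^{\perp}$ has an isotropic complement in $\Delta_{L}$;
\item $H^{\perp}$ has a complement in $\Delta_{L}$;
\item $H$ has a complement in $H^{\perp}$.
\end{enumerate} \label{disc}
\end{cor}

\begin{proof}
The conditions on $\Lambda_{B}$ in Theorems \ref{barsplit} and \ref{main} all become $\Lambda_{B}=\Lambda$, that is, $L=B\perp\Lambda$. This gives the first assertion and $(iii)$. When $L=B\perp\Lambda$ we have $\Delta_{L}=\Delta_{B}\oplus\Delta_{\Lambda}$ and $H^{\perp}=H\oplus\Delta_{\Lambda}$. If $B$ is hyperbolic then $H$ has an isotropic complement in $\Delta_{B}$. If $B$ is admissible in case $(ii)$ then $2\Delta_{B}=0$, so $H$ has a complement there. Hence the conditions are necessary.

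Conversely, let $\Delta_{L}=H^{\perp}\oplus H'$. Then $H'$ pairs perfectly with $H$, so that $H\oplus H'$ is non-degenerate and $(H\oplus H')^{\perp}$ is a complement of $H$ in $H^{\perp}$. The proof of Theorem \ref{barsplit} turns this complement into a block with $L=B\perp\Lambda$ and $\Delta_{B}=H\oplus H'$. In case $(ii)$ we get $B=2B^{*}$, so $B$ is admissible.

If $H'$ is isotropic, its pre-image in $B^{*}$ is an even unimodular lattice in which $I$ is primitive. This lattice contains vectors $y_{k}$ that span an isotropic lattice and satisfy $(e_{i},y_{k})=\delta_{ik}$. The class of $d_{k}y_{k}$ lies in $H'\cap H^{\perp}=0$. Thus $d_{k}y_{k}\in B$, and $B$ is hyperbolic.
\end{proof}

Two examples show that the case distinctions are needed. First, let $L$ be the orthogonal sum of $r-1$ unimodular hyperbolic planes and $\big(\begin{smallmatrix}0&d\\d&2\end{smallmatrix}\big)$ with $d\geq2$, and let $I$ be spanned by the first basis vectors of the summands. Then $\Lambda=0$ and $H\cong\Z/d\Z$. The only block is $L$, and it is not hyperbolic by \eqref{hyp}. So \eqref{bar} splits, while \eqref{full} splits exactly when $r=2$ and $d\geq4$.

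Next, let $L$ have the basis $e_{1},e_{2},a_{1},a_{2},f_{1},f_{2}$, with non-zero pairings
\[(e_{i},f_{i})=2,\qquad(a_{i},f_{i})=1,\qquad(a_{1},a_{1})=2,\qquad(a_{2},a_{2})=-4,\]
and let $I=\langle e_{1},e_{2}\rangle$. As $(N,N)\subseteq2\Z$, every block has $\Lambda_{B}=2\Lambda$, and the block $\langle e_{1},e_{2},f_{1},f_{2}\rangle$ is hyperbolic. Here $\Lambda=\Z[\sqrt{2}]$ with $q$ the norm, and $\Lambda^{*}=\frac{1}{2\sqrt{2}}\Lambda$. The group $\Gamma_{\Lambda}$ is generated by $\gamma=\varepsilon^{2}$ for $\varepsilon=3+2\sqrt{2}$, and $\gamma-1=4\sqrt{2}\varepsilon$. Thus $(\gamma-1)\Lambda^{*}=2\Lambda$ but $(\gamma-1)(2\Lambda)^{*}=\Lambda$. Hence \eqref{full} splits, although no block satisfies $\Gamma_{\Lambda_{B}}=\Gamma_{\Lambda}$.

\section{General Parabolic Subgroups \label{Flags}}

We now pass from one isotropic lattice to a flag. We first treat the splittings that come from Levi subgroups, and then arbitrary ones.

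\medskip

Let $\cF$ be a flag $0=I_{0}\subsetneq I_{1}\subsetneq\cdots\subsetneq I_{m}=I$ of primitive isotropic sublattices of $L$. Attach $U_{j}$, $N_{j}$, $W_{j}$, and $\Lambda_{j}$ to $I_{j}$ as before, omitting the index for $j=m$. The $j$th \emph{step} $I_{j}/I_{j-1}$ is a primitive isotropic sublattice of $\Lambda_{j-1}$. Let $r_{j}$ be its rank and $G_{j}$ its group $G$, which is trivial if $r_{j}=1$, and put $G_{\cF}=\prod_{j}G_{j}$.

Let $\mathcal{W}_{\cF}$ be the unipotent radical of the stabilizer of $\cF$, and let $\Gamma_{L,\cF}$ be the part of $\Gamma_{L}$ in the identity component of the real stabilizer. This group is the pre-image of $G_{1}\times\Gamma_{\Lambda_{1},\cF/I_{1}}$ in $\Gamma_{L,I_{1}}$. Induction and Theorem \ref{zemel} therefore give the exact sequence
\begin{equation}
1\to\Gamma_{L}\cap\mathcal{W}_{\cF}\to\Gamma_{L,\cF}\to G_{\cF}\times\Gamma_{\Lambda}\to1. \label{flagseq}
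\end{equation}
The rational Levi subgroups are the stabilizers of all the summands in decompositions
\begin{equation}
V=(U_{1}'\oplus U_{1}'')\perp\cdots\perp(U_{m}'\oplus U_{m}'')\perp W', \label{levidec}
\end{equation}
where $U_{j}=U_{j-1}\oplus U_{j}'$ and $U_{j}''$ is isotropic. We say that $\Gamma_{L,\cF}$ has a \emph{Levi decomposition} if \eqref{flagseq} has a section with image in such a subgroup.

\begin{defn}
A \emph{frame} $\cB$ is a family of mutually orthogonal lattices $B_{j}\subseteq N_{j-1}$, indexed by the $j$ with $r_{j}\geq2$, such that $B_{j}$ maps isomorphically onto a block for $I_{j}/I_{j-1}$ in $\Lambda_{j-1}$. It is hyperbolic, or admissible, if all these blocks are. We denote the orthogonal complement of $\sum_{j}B_{j}$ in $V$ by $V_{\cB}$, and the image of $N\cap V_{\cB}$ in $\Lambda$ by $\Lambda_{\cB}$.
\end{defn}

Put $E_{j}=B_{j}\cap U_{j}$. The orthogonal projection onto $(B_{j})_{\Q}$ kills $U_{j-1}$ and maps $U_{j}^{\perp}$ onto $(E_{j})_{\Q}$. Hence each $U_{i}$, and also $U^{\perp}$, is the direct sum of its intersections with $V_{\cB}$ and with the spaces $(B_{j})_{\Q}$. It follows that $\Lambda_{\cB}$ has finite index in $\Lambda$, and that it is the lattice ``$\Lambda$'' attached to $L\cap V_{\cB}$ and the isotropic space $U\cap V_{\cB}$. The two parts of Lemma \ref{basic} thus give:
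\begin{equation}
\text{if }t\in\Gamma_{L,\cF}\text{ is trivial on every }B_{j},\text{ then its image in }\Gamma_{\Lambda}\text{ lies in }\Gamma_{\Lambda_{\cB}}. \label{fixframe}
\end{equation}

\begin{thm}
The group $\Gamma_{L,\cF}$ has a Levi decomposition if and only if there is a hyperbolic frame with $\Gamma_{\Lambda_{\cB}}=\Gamma_{\Lambda}$. If there is an admissible frame with this property, then \eqref{flagseq} splits. \label{levi}
\end{thm}

\begin{proof}
Let $\cB$ be admissible with $\Gamma_{\Lambda_{\cB}}=\Gamma_{\Lambda}$, and lift $\Lambda_{\cB}$ isomorphically to a lattice $\tilde{\Lambda}\subseteq N\cap V_{\cB}$. By Lemma \ref{basic}, the groups $\Gamma_{B_{j},E_{j}}$ and $\Gamma_{\tilde{\Lambda}}$ are commuting subgroups of $\tO(L)$. By the decompositions of $U_{i}$ and $U^{\perp}$ above, they preserve $\cF$ and map onto the respective factors of $G_{\cF}\times\Gamma_{\Lambda}$. Proposition \ref{Gsplit}$(i)$ now gives a section.

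If $B_{j}=E_{j}\oplus F_{j}$ with isotropic $F_{j}$, we use the sections from Lemma \ref{levilift}. The orthogonal complement of $\tilde{\Lambda}$ in $V_{\cB}$ contains $U\cap V_{\cB}$ as an isotropic subspace of half its dimension. It is therefore a sum of hyperbolic planes adapted to the steps of rank 1. Together with the spans of the $E_{j}$, the $F_{j}$, and $\tilde{\Lambda}$, these planes form a decomposition \eqref{levidec} that our section preserves.

Conversely, let a section $s$ preserve \eqref{levidec}, and put $B_{j}=L\cap(U_{j}'\oplus U_{j}'')$ when $r_{j}\geq2$. We apply Lemma \ref{levilift} to the action of $s(G_{j})$ on $\Lambda_{j-1}$, and find that $B_{j}$ injects into a hyperbolic block of $\Lambda_{j-1}$. Since $B_{j}\supseteq[s(G_{j}),L^{*}]$, its image also contains a block, by Lemmas \ref{basic} and \ref{span}. A block inside another block equals it, so the $B_{j}$ form a hyperbolic frame. The group $s(\Gamma_{\Lambda})$ is trivial on them, and \eqref{fixframe} gives $\Gamma_{\Lambda_{\cB}}=\Gamma_{\Lambda}$.
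\end{proof}

For instance, when all the steps have rank 1 the empty frame shows that a Levi decomposition always exists. In the situation of Corollary \ref{disc}, its proof shows that one exists exactly when $H^{\perp}$ has an isotropic complement in $\Delta_{L}$. The first example after that corollary, with $r=2$ and $d\geq4$, thus splits without having a Levi decomposition.

\begin{lem}
Assume that there are no indices $i<j$ with $r_{i}=2$ and $r_{j}=1$. Let $s$ be a section of \eqref{flagseq}, and put $A=[s(G_{\cF}),L^{*}]$ and $A'=[s(G_{\cF}\times\Gamma_{\Lambda}),L^{*}]$. Then $A$ contains an admissible frame $\cB$ such that the image of $A'\cap N\cap V_{\cB}$ in $\Lambda$ contains $[\Gamma_{\Lambda},\Lambda^{*}]$. \label{induct}
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We first arrange that $s(G_{1})$ acts trivially on $W_{1}$. This is clear if $r_{1}=1$, and follows from complete reducibility if $r_{1}\geq3$.

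If $r_{1}=2$ then all the $r_{j}$ are at least 2, so there are elements $h_{j}\in s(G_{j})$ without the eigenvalue 1 on $U_{j}/U_{j-1}$. For large $k$, the space $U_{j}'=(h_{j}-1)^{k}U$ is a complement of $U_{j-1}$ in $U_{j}$. The images under $s$ of the factors other than $G_{j}$ commute with $h_{j}$. Hence they preserve $U_{j}'\cong U_{j}/U_{j-1}$, and act trivially on it. So $U_{j}'$ is the common fixed space in $U$ of the $h_{i}$ with $i\neq j$, and $s(G_{j})$ preserves it as well. By the first assertion of Lemma \ref{span}, applied in $\Lambda_{j-1}$, the group $A\cap U_{j}'$ maps onto $I_{j}/I_{j-1}$. Thus $I=I_{1}\oplus E$ with $E=\bigoplus_{j\geq2}(L\cap U_{j}')\subseteq A$.

For $g\in s(G_{1})$ and $j\geq2$, commutativity gives $(h_{j}-1)(g-1)U^{\perp}\subseteq U_{j}'\cap U_{1}=0$. Hence $(g-1)U^{\perp}\subseteq U_{1}$, and $g$ acts on $W_{1}$ as $1+\eta(g)$ with $\eta(g)\in\Alt(I/I_{1})\cong\Alt E$. The map $\eta$ is a homomorphism. Its values in $\Alt E$ are invariant under the whole image of $s$, since $s(G_{1})$ fixes $E$ and the other factors commute with $g$. Replacing each $g\in s(G_{1})$ by $g(1-\eta(g))=g-\eta(g)$ therefore gives a section with the desired property. As $E\subseteq A$, this enlarges neither $A$ nor $A'$.

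The remaining factors, acting on $W_{1}$, define a section for $\Lambda_{1}$ and $\cF/I_{1}$. Let $K$ be its image, let $\overline{A}\subseteq\overline{A}'=[K,\Lambda_{1}^{*}]$ be its two lattices, and let $\overline{\cB}$ be the frame given by the induction hypothesis. By Lemma \ref{basic}, vectors of $\overline{A}$ and $\overline{A}'$ lift to $A\cap N_{1}$ and $A'\cap N_{1}$ respectively. Pairings in $N_{1}$ depend only on the images in $\Lambda_{1}$. So if $r_{1}=1$, lifting bases of the blocks of $\overline{\cB}$ to $A\cap N_{1}$ gives the required frame.

If $r_{1}\geq2$, then $s$ is a section for $\Gamma_{L,I_{1}}$ over $G_{1}\times K$. Proposition \ref{Ksplit} gives an admissible block $B_{1}\subseteq A$ for $I_{1}$ such that every vector of $\overline{A}'$ lifts to $L\cap B_{1}^{\perp}$. Since $I_{1}\subseteq A$, these lifts take $\overline{A}$ into $A$ and $\overline{A}'$ into $A'$. The required frame consists of $B_{1}$ and the lift of $\overline{\cB}$.
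\end{proof}

\begin{thm}
Assume that there are no indices $i<j$ with $r_{i}=2$ and $r_{j}=1$. If some $r_{j}$ equals 2, assume also that $\Lambda$ is not anisotropic of signature $(1,1)$. Then \eqref{flagseq} splits if and only if there is an admissible frame with $\Gamma_{\Lambda_{\cB}}=\Gamma_{\Lambda}$. In particular, if no step has rank 2, it splits if and only if $\Gamma_{L,\cF}$ has a Levi decomposition. \label{flagsplit}
\end{thm}

\begin{proof}
Sufficiency is part of Theorem \ref{levi}. Given a section $s$, take $\cB$ as in Lemma \ref{induct}, so that $[\Gamma_{\Lambda},\Lambda^{*}]\subseteq\Lambda_{\cB}$. If $\Lambda$ is indefinite of rank at least 3, we conclude by Proposition \ref{coinv} and Lemma \ref{altform}. Otherwise $\Gamma_{\Lambda}$ is finite, or no step has rank 2. By \eqref{fixframe} it is enough to show that every $t\in s(\Gamma_{\Lambda})$ is trivial on $A$.

If $t$ has finite order, then $(t-1)V$ lies in $U^{\perp}$ and injects into $W$. It is preserved by $s(G_{\cF})$, which must then fix it pointwise. So $(t-1)(g-1)=(g-1)(t-1)=0$ for all $g\in s(G_{\cF})$.

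Suppose that no step has rank 2, and let $r_{j}\geq3$. By complete reducibility, the span of $[s(G_{j}),L^{*}]$ is the sum of two non-isomorphic irreducible $G_{j}$-modules, which map isomorphically onto $U_{j}/U_{j-1}$ and $U_{j-1}^{\perp}/U_{j}^{\perp}$. The element $t$ preserves both modules and is trivial on these subquotients. Hence it is trivial on $A=\sum_{j}[s(G_{j}),L^{*}]$.
\end{proof}

\section{Toroidal Boundary Components \label{Toroidal}}

We close with the geometric meaning of Theorem \ref{barsplit}. Let $L$ have signature $(n,2)$, and let $I$ have rank 2, with an oriented basis $(z,w)$. We recall the set-up from Section 4 of \cite{Z}. The space
\[\widetilde{\mathcal{D}}=\big\{[\xi]\in\mathbb{P}(V_{\C}/U_{\C})\,\big|\,(\xi,z)\neq0,\ \tau=(\xi,w)/(\xi,z)\in\mathcal{H}\big\}\]
is an affine bundle over the upper half-plane $\mathcal{H}$, and the toroidal boundary component over the cusp of $I$ is $\overline{\Gamma}_{L,I}\backslash\widetilde{\mathcal{D}}$. The quotient $\mathcal{T}=\Hom(\Lambda^{*},I)\backslash\widetilde{\mathcal{D}}$ is a torsor under $\mathcal{E}\otimes\Lambda$, where $\mathcal{E}\to\mathcal{H}$ is the universal elliptic curve. The group $G\times\Gamma_{\Lambda}$ acts on $\mathcal{T}$ compatibly with its linear action on $\mathcal{E}\otimes\Lambda$. In the notation of \cite{Z}, the open Kuga--Sato variety is $W_{L^{*}}^{\Lambda}=G\backslash(\mathcal{E}\otimes\Lambda)$, and its twist by the cocycle is $W_{L^{*}}^{\Lambda,b}\cong G\backslash\mathcal{T}$.

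\begin{thm}
For a subgroup $K\subseteq\Gamma_{\Lambda}$, the torsor $\mathcal{T}$ has a $G\times K$-equivariant holomorphic trivialization if and only if the conditions of Theorem \ref{barsplit} hold. In particular $W_{L^{*}}^{\Lambda,b}\cong W_{L^{*}}^{\Lambda}$ for all $L$ and $I$. If $\Gamma_{L}$ is torsion-free, then the boundary component is the Kuga--Sato variety $W_{L^{*}}^{\Lambda}$ itself. \label{boundary}
\end{thm}

\begin{proof}
A block $B$ defines the holomorphic section $\widetilde{\mathcal{D}}\cap\mathbb{P}(B_{\C}/U_{\C})$ of $\widetilde{\mathcal{D}}\to\mathcal{H}$, which is invariant under the stabilizer of $B_{\Q}$ in $\Gamma_{L,I}$. If $[K,\Lambda^{*}]\subseteq\Lambda_{B}$ then the image of this stabilizer contains $G\times K$. We thus get an equivariant section of $\mathcal{T}$, that is, an equivariant trivialization.

Conversely, let an equivariant section of $\mathcal{T}$ be given. As $\mathcal{H}$ is simply connected, its continuous lifts to the covering space $\widetilde{\mathcal{D}}$ are permuted simply transitively by $\Hom(\Lambda^{*},I)$. The pre-image of $G\times K$ in $\overline{\Gamma}_{L,I}$ permutes them as well, and the stabilizer of one lift splits \eqref{bar} over $G\times K$.

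The second assertion is the case $K=\{1\}$. For the last one, the finite group $\Gamma_{\Lambda}$ embeds in $\Gamma_{L}$ by Lemma \ref{basic}, applied to a lift of $\Lambda$ to $N$. It is therefore trivial.
\end{proof}

The action of $\Gamma_{\Lambda}$ cannot always be made linear in this way. Let $L$ be the orthogonal sum of two unimodular hyperbolic planes with standard bases $(a_{i},b_{i})$, two copies of $E_{8}$, and $\Z h$ with $(h,h)=8$. Up to sign, this is the period lattice of K3 surfaces of degree 8. Take $I=\langle a_{1},2a_{2}-2b_{2}+h\rangle$. Then $\Lambda=E_{8}\perp E_{8}\perp A_{1}$ is a root lattice, while $H\subseteq H^{\perp}\subseteq\Delta_{L}$ are cyclic of orders 2, 4, and 8. By Proposition \ref{coinv} and Corollary \ref{disc}, the sequence \eqref{bar} does not split. Hence at this cusp no section of $\mathcal{T}$ is invariant under $G\times\Gamma_{\Lambda}$.

\end{document}
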